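\documentclass[11pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref,cite}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\B}{\mathcal{B(H)}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\dd}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Prec}{\stackrel{\rm H}{\prec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Maximal and minimal Harnack parts of contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

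\begin{document}

\begin{abstract}
The extremal equivalence classes for the Harnack domination of Hilbert space contractions are determined. The maximal ones are the classes of the operators $U\oplus\zeta_1A_1\oplus\dots\oplus\zeta_nA_n$, where $U$ is a singular unitary, the $A_j$ are positive contractions and $|\zeta_j|=1$. The minimal ones are characterized by a density property of the characteristic function, together with the absence of a strictly dominated unitary. We also find the maximal elements and the maximal classes among $\rho$-contractions, for every $\rho>0$.
\end{abstract}
\maketitle

\section{Introduction}

An operator version of Harnack's inequality led I.~Suciu \cite{S1,S2} to a preorder on the contractions of a Hilbert space, known as Harnack domination and written $T\Prec T'$. Its equivalence classes, the Harnack parts, form a partially ordered set. The strict contractions make up one part \cite{F}, and the parts reduced to a point are those of the isometries and the coisometries \cite{KSS}. Cassier and Suciu \cite{CS} extended the preorder to the classes $C_\rho$ of Sz.-Nagy and Foia\c s. For the parts of these classes see \cite{CBB,CB,Be}.

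Badea, Suciu and Timotin \cite{BST} proved that a contraction is dominated by no other one exactly when it is a singular unitary, and that it dominates no other one exactly when it is an isometry or a coisometry. Their theorem thus identifies the maximal and the minimal parts \emph{that consist of a single point}. There are other extremal parts; for instance, that of $0$ is maximal. The closest results on this question that we know of assume commutativity. Domination implies equivalence for commuting normal contractions \cite{AST}, and also for doubly commuting contractions when the dominated one is quasi-normal \cite{BS}. For $\rho>1$, it was noticed in \cite{CBB} that the identity is a maximal element of $C_\rho$.

In this paper we determine all the maximal and all the minimal Harnack parts of contractions. The part of $T$ is maximal if and only if it contains an operator
\[
U\oplus\zeta_1A_1\oplus\dots\oplus\zeta_nA_n
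\]
with $U$ a singular unitary, $0\le A_j\le I$ and $|\zeta_j|=1$. This can be checked on $T$ itself by a single quadratic inequality (Theorem~\ref{th:max}). In particular, any contraction that dominates a selfadjoint contraction is equivalent to it. The part of $T$ is minimal if and only if $T$ dominates no unitary other than itself and the characteristic function of $T$ takes every unit vector arbitrarily close to every unit vector (Theorem~\ref{th:min}). The question of maximality is also settled for all the classes $C_\rho$ (Theorem~\ref{th:rho}). Minimal parts of $C_\rho$ for $\rho\neq1$ are not treated here. Our main tool is the Banach space of the vectors on which the Poisson kernel of $T$ stays bounded.

The paper is organized as follows. Section~2 introduces this space and expresses domination in terms of its norm. Section~3 contains a perturbation lemma and the results on $C_\rho$. Maximal and minimal parts of contractions are the subjects of Sections~4 and~5, respectively. Examples are collected in Section~6.

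\section{Notations and preliminaries}

Throughout, $\h\ne\{0\}$ is a complex Hilbert space, $\D$ is the open unit disc and $\T$ is its boundary. For $z\in\D$ we always write $r=|z|$. The range and the kernel of $A$ are $\R(A)$ and $\n(A)$, and $a\otimes b$ is the operator $h\mapsto\langle h,b\rangle a$. For a contraction $T$ we put $D_T=(I-T^*T)^{1/2}$ and $\dd_T=\overline{\R(D_T)}$. A unitary is \emph{singular} if its spectral measure is singular with respect to Lebesgue measure. Any summand of a direct sum may be absent, unless the contrary is stated. We often use Douglas's lemma \cite{Do}: the conditions $\R(A)\subset\R(B)$, $AA^*\le cBB^*$ for some $c$, and $A=BZ$ for some bounded $Z$ are equivalent.

For $\rho>0$, the class $C_\rho$ consists of those $T\in\B$ for which there is a unitary $W$ on a larger space with $T^n=\rho P_\h W^n|\h$ for $n\ge1$. Thus $\|T^n\|\le\rho$ for $n\geq 1$, and $C_1$ is the class of contractions. By \cite[Theorem I.11.1]{SFb}, $T\in C_\rho$ if and only if
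\[
Q(T,z):=\rho I-2(\rho-1)\Re(\bar zT)+(\rho-2)r^2T^*T\ge0\qquad(z\in\D).
\]
The \emph{Poisson kernel} of $T\in C_\rho$ is
\[
K(T,z)=(I-\bar zT)^{-1}+(I-zT^*)^{-1}+(\rho-2)I.
\]
It satisfies $K(T^*,\bar z)=K(T,z)$ and $(I-zT^*)K(T,z)(I-\bar zT)=Q(T,z)$. Hence $|h|_{T,z}=\langle K(T,z)h,h\rangle^{1/2}$ is a continuous seminorm on $\h$, and
\begin{equation}\label{eq:Q}
|(I-\bar zT)h|_{T,z}^2=\langle Q(T,z)h,h\rangle.
\end{equation}
For $\rho=1$ this reads
\begin{equation}\label{eq:Q1}
|(I-\bar zT)h|_{T,z}=\|D_{rT}h\|,\qquad |(I-zT^*)h|_{T,z}=\|D_{rT^*}h\|,
\end{equation}
where $D_{rT}^2=(1-r^2)I+r^2D_T^2=D_T^2+(1-r^2)T^*T$.

For $T,T'\in C_\rho$, the relation $T\Prec T'$ means that there is $c\ge1$ with
\[
|h|_{T,z}\le c\,|h|_{T',z}\qquad(h\in\h,\ z\in\D);
\]
see \cite[Theorem 2.1]{BST} and \cite[Theorem 3.1]{CS} for equivalent forms. It is preserved by adjoints and by finite direct sums. As in \cite{BST}, $T$ is a \emph{maximal element} if $T\Prec T'$ implies $T'=T$. The Harnack \emph{part} of $T$ is \emph{maximal} if $T\Prec T'$ implies $T'\Prec T$. Minimal elements and minimal parts are defined symmetrically.

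Let $\rho\ge1$. We call $\xi\in\h$ \emph{admissible} for $T\in C_\rho$ if
\[
\|\xi\|_T:=\sup_{z\in\D}|\xi|_{T,z}<\infty,
\]
and we denote by $\X_T$ the space of admissible vectors. Taking $z=0$ gives $\|\xi\|\le\|\xi\|_T$, and it follows that $\X_T$ is a Banach space. Since $|\xi|^2_{T,z}$ is harmonic in $z$, the maximum principle gives
\begin{equation}\label{eq:mp}
\|\xi\|_T=\limsup_{r\to1}|\xi|_{T,z}.
\end{equation}
Clearly $\X_{T^*}=\X_T=\X_{\zeta T}$ isometrically for $\zeta\in\T$, and $\X_{T_1\oplus T_2}=\X_{T_1}\oplus\X_{T_2}$. If $T\Prec T'$, then $\X_{T'}\subset\X_T$ and the inclusion is bounded.

\begin{lemma}\label{le:X}
Let $\rho\ge1$ and $T\in C_\rho$.
\begin{itemize}
\item[(i)] There is a constant $L$, equal to $1$ if $\rho=1$, such that $\|T\xi\|_T\le\|\xi\|_T+L\|\xi\|$ for $\xi\in\X_T$.
\item[(ii)] $\R(I-T^*T)\subset\X_T$. If $\rho=1$, then $\|D_Th\|_T\le2\|h\|$ for all $h\in\h$.
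\item[(iii)] $\X_T=\{0\}$ if and only if $T$ is a singular unitary.
\end{itemize}
Statements {\rm(i)} and {\rm(ii)} also hold with $T$ and $T^*$ interchanged.
\end{lemma}

\begin{proof}
(i) Write $\bar zT\xi=\xi-(I-\bar zT)\xi$ and use \eqref{eq:Q} and \eqref{eq:mp}, with $L^2=\sup_z\|Q(T,z)\|$.

(ii) We have
\[
(I-T^*T)h=(I-\bar zT)h+\bar z(I-zT^*)Th-(1-r^2)T^*Th.
\]
The seminorms of the first two terms are bounded, by \eqref{eq:Q} applied to $T$ and to $T^*$. The seminorm of the third tends to $0$ as $r\to1$, because $\|K(T,z)\|=O((1-r)^{-1})$. This proves the inclusion. For $\rho=1$, \eqref{eq:Q1} and \eqref{eq:mp} give
\[
\|D_T^2h\|_T\le\|D_Th\|+\|D_{T^*}Th\|\le2\|D_Th\|.
\]
So $\|D_Tf\|_T\le2\|f\|$ for $f\in\R(D_T)$. This extends to $f\in\dd_T$ by the continuity of each seminorm, and then to all of $\h$.

(iii) If $\X_T=\{0\}$, then $T$ is unitary by (ii). For a unitary $T$, the function $|\xi|_{T,z}^2-(\rho-1)\|\xi\|^2$ is the Poisson integral of the scalar spectral measure of $\xi$. It is bounded if and only if this measure has a bounded density. A nonzero vector with this property exists precisely when $T$ is not singular.
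\end{proof}

We close the section with a criterion for domination. It may be compared with the resolvent estimate of \cite[Theorem 2.7]{BST}, which is shown there to be sufficient when $T$ is an isometry, and with the weaker Z-domination of \cite{AST}, in which $\|\cdot\|_T$ is replaced by the norm of $\h$.

\begin{proposition}\label{pr:crit}
Two contractions satisfy $T\Prec T'$ if and only if there is $c\geq 1$ such that
\begin{equation}\label{eq:crit}
\|D_Th\|\le c\|D_{T'}h\|,\qquad \|(T-T')h\|_T\le c\|D_{T'}h\|\qquad(h\in\h).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:Q1}, domination means that $|(I-\bar zT')h|_{T,z}\le c\|D_{rT'}h\|$ for some $c$. Moreover,
\begin{equation}\label{eq:split}
(I-\bar zT')h=(I-\bar zT)h+\bar z(T-T')h.
\end{equation}
If \eqref{eq:crit} holds, both terms on the right have seminorm at most $c\|D_{rT'}h\|$, so $T\Prec T'$.

Conversely, suppose that
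\[
|(I-\bar zT')h|_{T,z}=\|D_{rT}(I-\bar zT)^{-1}(I-\bar zT')h\|\le c\|D_{rT'}h\|.
\]
The vector inside the middle norm has mean value $D_{rT}h$ on the circle $|z|=r$. Thus $\|D_{rT}h\|\le c\|D_{rT'}h\|$, and \eqref{eq:split} yields $r|(T-T')h|_{T,z}\le2c\|D_{rT'}h\|$. It remains to let $r\to1$.
\end{proof}

\section{Maximal elements among $\rho$-contractions}

The following lemma uses an admissible vector to produce a dominating operator.

\begin{lemma}\label{le:damp}
Let $\rho\ge1$, $T\in C_\rho$ and $0\ne\xi\in\X_T$. There is $T'\in C_\rho$ such that $T\Prec T'$ and $T'=0\oplus T_1$, where the zero summand acts on a nonzero space. If $\rho=1$, we can also have $\xi\in\R(D_{T'})$.
\end{lemma}

\begin{proof}
Fix $t\in(0,1)$ with $\rho t>\rho-2$, and put $\xi_n=T^{*n}\xi$. By Lemma~\ref{le:X}(i) and power boundedness, $\|\xi_n\|_T=O(n)$. Define
\[
R=\gamma\sum_{n\ge0}t^n\,\xi_n\otimes\xi_n,
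\]
where $\gamma>0$ is chosen so that $\|R\|=1$. Then $R$ is positive and compact, and $T^*RT\le t^{-1}R$. With $M^2=\gamma\sum t^n\|\xi_n\|_T^2$ we have $\|K(T,z)^{1/2}RK(T,z)^{1/2}\|\le M^2$, that is,
\begin{equation}\label{eq:Radm}
|R^{1/2}h|_{T,z}\le M\|h\|\qquad(h\in\h,\ z\in\D).
\end{equation}

Put $C=(I-R)^{1/2}$ and $T'=CTC$. Since $1$ is an eigenvalue of $R$, the space $\n(C)$ is nonzero, and both $T'$ and $T'^*$ vanish on it. A direct computation gives
\[
Q(T',z)=CQ(T,z)C+\rho R-(\rho-2)r^2\,CT^*RTC.
\]
As $0\le CT^*RTC\le t^{-1}CRC\le t^{-1}R$, we obtain
\begin{equation}\label{eq:QQ}
Q(T',z)\ge CQ(T,z)C+\varepsilon R,\qquad \varepsilon=\min\{\rho,\ \rho-(\rho-2)/t\}>0.
\end{equation}
In particular $T'\in C_\rho$. Next, $I-C=R(I+C)^{-1}$, so for $h\in\h$
\[
(I-\bar zT')h=(I-\bar zT)Ch+R^{1/2}w,\qquad w=(I+C)^{-1}R^{1/2}(h+\bar zTCh),
\]
and $\|w\|\le(1+t^{-1/2})\|R^{1/2}h\|$. By \eqref{eq:Q}, \eqref{eq:Radm} and \eqref{eq:QQ},
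\begin{align*}
|(I-\bar zT')h|_{T,z}&\le\langle Q(T,z)Ch,Ch\rangle^{1/2}+M(1+t^{-1/2})\|R^{1/2}h\|\\
&\le c\,\langle Q(T',z)h,h\rangle^{1/2}=c\,|(I-\bar zT')h|_{T',z},
\end{align*}
with $c$ independent of $h$ and $z$. Hence $T\Prec T'$. Finally, if $\rho=1$, then $D_{T'}^2\ge I-C^2=R\ge\gamma\,\xi\otimes\xi$, so $\xi\in\R(D_{T'})$.
\end{proof}

For $\rho=1$, statement (ii) below is \cite[Theorem 3.5]{BST}. The proof of (iii) uses the observation from \cite{CBB} that $0\Prec I$ when $\rho>1$.

\begin{theorem}\label{th:rho}
\begin{itemize}
\item[(i)] If $0<\rho<1$, the part of $0$ is the only maximal part of $C_\rho$, and there is no maximal element.
\item[(ii)] If $\rho\ge1$, the maximal elements of $C_\rho$ are the singular unitaries.
\item[(iii)] If $\rho>1$, every maximal part of $C_\rho$ consists of one singular unitary.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Every $T\in C_\rho$ has $\|T\|\le\rho<1$, so its kernel is bounded on $\D$. Since $K(0,z)=\rho I$, we get $T\Prec0$. Also $0\Prec\varepsilon I$ for small $\varepsilon>0$, so the part of $0$ is not a single point.

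(ii) Let $U$ be a singular unitary and suppose that $U\Prec T$. Then $\X_T\subset\X_U=\{0\}$, so $T$ is a singular unitary too. Let $E_U,E_T$ be the spectral measures and $\mu$ normalized Lebesgue measure. The inequality between the kernels gives
\[
E_U+(\rho-1)\mu I\le c^2\bigl(E_T+(\rho-1)\mu I\bigr).
\]
Taking singular parts, $E_U\le c^2E_T$. These measures are projection valued, so $E_U(\omega)\le E_T(\omega)$ for every Borel set $\omega$. The same holds for the complement of $\omega$, whence $E_U=E_T$ and $T=U$.

If $T$ is not a singular unitary, Lemmas~\ref{le:X}(iii) and~\ref{le:damp} give $T\Prec0\oplus T_1\Prec\frac12I\oplus T_1$. The last two operators are distinct, so $T$ is not a maximal element.

(iii) Let again $T$ not be a singular unitary, so that $T\Prec0\oplus T_1$. The kernel $K(I,z)$ is unbounded and is at least $(\rho-1)I$. Thus $I\oplus T_1$ dominates $0\oplus T_1$ but is not dominated by it, and the part of $T$ is not maximal.
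\end{proof}

\section{Maximal Harnack parts}

From now on $\rho=1$. We write $D=D_T$ and $D_*=D_{T^*}$ when no confusion is possible. By Lemma~\ref{le:X}, $\R(D)\subset\X_T$. Maximality turns out to be the case of equality.

\begin{lemma}\label{le:max}
The Harnack part of a contraction $T$ is maximal if and only if $\X_T=\R(D_T)$.
\end{lemma}

\begin{proof}
Suppose that the part is maximal and $0\ne\xi\in\X_T$. The operator $T'$ of Lemma~\ref{le:damp} then satisfies $T'\Prec T$. By Proposition~\ref{pr:crit}, $\xi\in\R(D_{T'})\subset\R(D_T)$.

Conversely, suppose that $\X_T=\R(D_T)$ and $T\Prec T'$. Then
\[
\R(D_{T'})\subset\X_{T'}\subset\X_T=\R(D_T)\subset\R(D_{T'}),
\]
so these spaces coincide. By Douglas's lemma the seminorms $\|D_Th\|$ and $\|D_{T'}h\|$ are equivalent. By the open mapping theorem, so are the norms $\|\cdot\|_T$ and $\|\cdot\|_{T'}$. We may therefore interchange $T$ and $T'$ in \eqref{eq:crit}, at the cost of changing $c$, and $T'\Prec T$.
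\end{proof}

For a nonempty finite set $E\subset\T$, put $p_E(z)=\prod_{\zeta\in E}(1-\bar\zeta z)$. The next lemma is the central step. In the terminology of \cite{BLM}, it says that $T$ acts on $\X_T$ as a Ritt$_E$ operator as soon as $\X_T$ is Hilbertian.

\begin{lemma}\label{le:ritt}
Suppose that $\X=\X_T$ is isomorphic to a Hilbert space. Then there is a nonempty finite set $E\subset\T$ such that the operators $p_E(T)(I-\bar zT)^{-1}$, $z\in\D$, are uniformly bounded on $\X$.
\end{lemma}

\begin{proof}
We write $\|\cdot\|_\X$ for the norm of an operator on $\X$. By Lemma~\ref{le:X}(i), $\|T\|_\X\le2$.

\emph{Step 1: localization.} Let $\lambda\in\D$, $\xi\in\X$ and $v=(I-\bar\lambda T)^{-1}\xi$. Then
\[
(\bar z-\bar\lambda)v=\bar z\xi-\bar\lambda(I-\bar zT)v.
\]
For $r>|\lambda|$, \eqref{eq:Q1} gives $|(I-\bar zT)v|_{T,z}=\|D_{rT}v\|\le\|D_{|\lambda|T}v\|=|\xi|_{T,\lambda}$. Therefore $|v|_{T,z}\le2\|\xi\|_T/|z-\lambda|$. Put $B_\lambda=(1-|\lambda|)(I-\bar\lambda T)^{-1}$. By \eqref{eq:mp}, if $\|\xi_k\|_T\le1$, then for any choice of signs
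\begin{equation}\label{eq:bumps}
\Bigl\|\sum_{k=1}^m\pm B_{\lambda_k}\xi_k\Bigr\|_T\le2\max_{\zeta\in\T}\sum_{k=1}^m\frac{1-|\lambda_k|}{|\zeta-\lambda_k|}.
\end{equation}
In particular $\|B_\lambda\|_\X\le2$.

\emph{Step 2: the set $E$.} The parallelogram law, for an equivalent Hilbert norm, gives a constant $M$ with the following property: for any finite family $v_k\in\X$ there are signs such that $\sum\|v_k\|_T^2\le M\|\sum\pm v_k\|_T^2$. Fix an integer $m>256M$ and set
\[
\Omega=\{\lambda\in\D:\|B_\lambda\|_\X>1/4\},\qquad
\Gamma_\lambda=\{\zeta\in\T:|\zeta-\lambda|\le m(1-|\lambda|)\}.
\]
Each $\Gamma_\lambda$ is a nonempty closed arc, possibly the whole circle. Suppose that $\lambda_1,\dots,\lambda_m\in\Omega$ have pairwise disjoint arcs. At each $\zeta\in\T$, all terms of the last sum in \eqref{eq:bumps} are at most $1$, and all but one are less than $1/m$. So the sum is at most $2$. Choosing unit vectors $\xi_k\in\X$ with $\|B_{\lambda_k}\xi_k\|_T>1/4$, we get $m/16\le16M$, a contradiction.

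Thus no $m$ of the arcs $\Gamma_\lambda$, $\lambda\in\Omega$, are pairwise disjoint. The classical greedy argument shows that any finite number of them can be met by $m$ points. Indeed, take the point $1$ and regard the arcs that miss it as compact intervals in $(0,2\pi)$. Then repeatedly add the smallest right endpoint among the intervals not yet met. The intervals supplying these endpoints are pairwise disjoint, so there are at most $m-1$ steps. By the compactness of $\T^m$, some nonempty set $E$ of at most $m$ points meets all the arcs. In other words,
\begin{equation}\label{eq:stolz}
\dist(\lambda,E)\le m(1-|\lambda|)\qquad(\lambda\in\Omega).
\end{equation}

\emph{Step 3: the resolvent estimate.} Let $z\in\D$, $d=\dist(z,E)$ and $\delta=1/(4m)$. We claim that
\begin{equation}\label{eq:res}
\|(I-\bar zT)^{-1}\|_\X\le\frac{2}{\delta d}.
\end{equation}
If $1-r\ge\delta d$, this follows from $\|B_z\|_\X\le2$. Otherwise, let $\lambda$ be the point of the segment $[0,z]$ with $1-|\lambda|=\delta d$. Then $|z-\lambda|\le\delta d$, so
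\[
\dist(\lambda,E)\ge(1-\delta)d>d/4=m(1-|\lambda|).
\]
By \eqref{eq:stolz}, $\lambda\notin\Omega$, that is, $\|(I-\bar\lambda T)^{-1}\|_\X\le1/(4\delta d)$. Hence $\|(\bar z-\bar\lambda)T(I-\bar\lambda T)^{-1}\|_\X\le1/2$, and a Neumann series gives \eqref{eq:res}.

Finally, if $\zeta\in E$ is nearest to $z$, then \eqref{eq:res} shows that
\[
(I-\bar\zeta T)(I-\bar zT)^{-1}=I+(\bar z-\bar\zeta)T(I-\bar zT)^{-1}
\]
has norm at most $1+4/\delta$ on $\X$. Each of the other factors of $p_E(T)$ has norm at most $3$.
\end{proof}

We now consider the following condition on a contraction $T$ and a nonempty finite set $E\subset\T$: for some $c>0$,
\begin{equation}\label{eq:sect}
|\langle p_E(T)h,h\rangle|\le c\,(\|h\|^2-\|Th\|^2)\qquad(h\in\h).
\end{equation}
By polarization, it is equivalent to $p_E(T)\in D\,\B\,D$. For $E=\{1\}$ it implies that $I-T$ is sectorial; related classes of contractions are studied in \cite{AZ}.

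\begin{lemma}\label{le:sect}
\begin{itemize}
\item[(i)] If $\X_T=\R(D)$ and this space is dense, then \eqref{eq:sect} holds for some $E$.
\item[(ii)] If \eqref{eq:sect} holds, then $\X_T=\R(D)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Here $D:\h\to\X_T$ is a bounded bijection, hence an isomorphism. Apply Lemma~\ref{le:ritt} to $T$ and to $T^*$. Let $E$ be the union of the first set and the complex conjugate of the second. Then the operators $A_z=p_E(T)(I-\bar zT)^{-1}$ and their Hilbert space adjoints $A_z^*$ are uniformly bounded on $\X_T$. It follows that $A_z^*D=DY_z$, with $c_1:=\sup_z\|Y_z\|<\infty$. Taking adjoints, $\|DA_zh\|\le c_1\|Dh\|$ for all $h$. For $h\in\X_T$, \eqref{eq:Q1} now gives
\[
|p_E(T)h|_{T,z}^2=\|D_{rT}A_zh\|^2\le c_1^2\|Dh\|^2+(1-r^2)\|A_zh\|_T^2.
\]
The last term tends to $0$ as $r\to1$, so $\|p_E(T)h\|_T\le c_1\|Dh\|$. Hence $p_E(T)h=Df$ with $\|f\|\le c\|Dh\|$, where $c$ does not depend on $h$. This proves \eqref{eq:sect} for $h\in\X_T$, and then for all $h$ by density.

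(ii) Write $p_E(T)=DYD$ and $1/p_E(z)=\sum_{\zeta\in E}a_\zeta(1-\bar\zeta z)^{-1}$, and put $a=\sum|a_\zeta|$. For $\xi\in\X_T$ and $0<r<1$, let $v_r=p_E(rT)^{-1}\xi$. By \eqref{eq:Q1},
\[
\|D_{rT}v_r\|\le\sum_{\zeta\in E}|a_\zeta|\,|\xi|_{T,r\zeta}\le a\|\xi\|_T.
\]
Thus $\|Dv_r\|\le a\|\xi\|_T$ and $\|v_r\|=O((1-r)^{-1/2})$. Since $\|p_E(T)-p_E(rT)\|=O(1-r)$, it follows that $DYDv_r=p_E(T)v_r\to\xi$ as $r\to1$. If $f$ is a weak cluster point of the bounded family $YDv_r$, then $\xi=Df$.
\end{proof}

\begin{lemma}\label{le:normal}
If $T$ satisfies \eqref{eq:sect} with $E=\{\zeta_1,\dots,\zeta_n\}$, then $T$ is Harnack equivalent to an orthogonal sum $\zeta_1A_1\oplus\dots\oplus\zeta_nA_n$, where the $A_j$ are positive contractions.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the unital $*$-algebra of all $A\in\B$ such that both $A$ and $A^*$ leave $\R(D)$ invariant. By Douglas's lemma, $\mathcal J=D\,\B\,D$ is a two-sided ideal of $\mathcal A$. Let $\pi:\mathcal A\to\mathcal A/\mathcal J$ be the quotient map.

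We have $\X_T=\R(D)$ by Lemma~\ref{le:sect}(ii). Lemma~\ref{le:X} then shows that $T\in\mathcal A$ and $\R(D_*)\subset\R(D)$. Hence $I-T^*T$, $I-TT^*$ and $p_E(T)$ all belong to $\mathcal J$. So $\pi(T^*)$ is the inverse of $\pi(T)$, and $p_E(\pi(T))=0$. Lagrange interpolation gives elements $e_j\in\mathcal A/\mathcal J$ such that
\[
e_ie_j=\delta_{ij}e_j,\qquad\sum e_j=1,\qquad\pi(T)=\sum\zeta_je_j,\qquad\pi(T^*)=\sum\bar\zeta_je_j.
\]

We lift the $e_j$ to orthogonal projections. Choose $\omega\in\T$ so that the numbers $s_j=\Re(\omega\zeta_j)$ are distinct, and put $S=\Re(\omega T)$ and $q(x)=\prod_j(x-s_j)$. Then $\pi(S)=\sum s_je_j$, so $q(S)\in\mathcal J$. Partition the real line into $n$ intervals, the $j$th containing $s_j$ in its interior. Let $\chi_j$ be their indicator functions and let $P_j=\chi_j(S)$. Take polynomials $g_j$ with $g_j(s_i)=\delta_{ij}$ and $g_j'(s_i)=0$ for all $i$. On $[-1,1]$ we have $\chi_j-g_j=q^2\varphi_j$, with $\varphi_j$ a bounded Borel function. Consequently
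\[
P_j-g_j(S)=q(S)\varphi_j(S)q(S)\in\mathcal J,
\]
so that $P_j\in\mathcal A$ and $\pi(P_j)=e_j$.

Now let $A_j=P_jT^*T|P_j\h$ and
\[
N=\bigoplus_j\zeta_jA_j=\sum_j\zeta_j(P_j-P_jD^2P_j).
\]
Then $\pi(N)=\pi(T)$, so $T-N=DYD$ for a bounded $Y$. By Lemma~\ref{le:X}(ii), $\|(T-N)h\|_T\le2\|Y\|\,\|Dh\|$. Moreover, $I-A_j^2\ge I-A_j$ implies
\[
\|D_Nh\|^2\ge\sum_j\|DP_jh\|^2\ge\frac1n\|Dh\|^2.
\]
Proposition~\ref{pr:crit} yields $T\Prec N$. The part of $T$ is maximal by Lemma~\ref{le:max}, so $N\Prec T$ as well.
\end{proof}

We are ready to describe the maximal parts.

\begin{theorem}\label{th:max}
For a contraction $T$ the following statements are equivalent:
\begin{itemize}
\item[(i)] the Harnack part of $T$ is maximal;
\item[(ii)] $\X_T=\R(D_T)$;
\item[(iii)] $T=U\oplus T_0$, where $U$ is a singular unitary and, for some distinct $\zeta_1,\dots,\zeta_n\in\T$ and some $c>0$,
\[
\Bigl|\Bigl\langle\prod_{j=1}^n(I-\bar\zeta_jT_0)h,h\Bigr\rangle\Bigr|\le c\,(\|h\|^2-\|T_0h\|^2)\quad\text{for all }h;
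\]
\item[(iv)] $T$ is Harnack equivalent to an operator $U\oplus\zeta_1A_1\oplus\dots\oplus\zeta_nA_n$, where $U$ is a singular unitary, $\zeta_j\in\T$ and the $A_j$ are positive contractions.
\end{itemize}
\end{theorem}

\begin{proof}
The equivalence of (i) and (ii) is Lemma~\ref{le:max}.

Assume (ii). The closure $\h_0$ of $\X_T$ reduces $T$, by Lemma~\ref{le:X}(i). The restriction $U$ of $T$ to $\h_0^\perp$ has no nonzero admissible vector, so it is a singular unitary. Lemma~\ref{le:sect}(i), applied to $T_0=T|\h_0$, gives (iii). Next, (iii) implies (iv) by Lemma~\ref{le:normal}.

To obtain (i) from (iv), it suffices to check (ii) for each summand. For $U$ both spaces are zero. If $0\le A\le I$ and $\xi\in\X_{\zeta A}=\X_A$, then $\langle(I+rA)(I-rA)^{-1}\xi,\xi\rangle$ is bounded for $0<r<1$. By the spectral theorem and monotone convergence, $\xi\in\R((I-A)^{1/2})=\R(D_{\zeta A})$.
\end{proof}

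\begin{corollary}\label{co:zorn}
Let $T$ be a contraction with no singular unitary summand. If $\sigma(T)\cap\T$ is infinite, then no contraction dominating $T$ lies in a maximal part.
\end{corollary}

\begin{proof}
Suppose that $T\Prec T'$, where $T'=U\oplus T_0$ is as in Theorem~\ref{th:max}(iii). By \eqref{eq:crit} and its analogue for the adjoints, $U$ is a direct summand of $T$, so it is absent. Testing \eqref{eq:sect} on approximate eigenvectors shows that $\sigma(T')\cap\T$ is finite. But domination preserves the peripheral spectrum \cite[Theorem 4.6]{BST}, a contradiction.
\end{proof}

\section{Minimal Harnack parts}

The \emph{characteristic function} of a contraction $T$ is
\[
\Theta(z)=\bigl(-T+zD_*(I-zT^*)^{-1}D\bigr)\big|\dd_T:\ \dd_T\to\dd_{T^*}\qquad(z\in\D).
\]
The characteristic function of $T^*$ is $\Theta(\bar z)^*$; see \cite[Chapter VI]{SFb}. The relation $TD=D_*T$ gives the standard identity
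\begin{equation}\label{eq:julia}
\|T^*k+Df\|^2+\|D_*k-Tf\|^2=\|k\|^2+\|f\|^2\qquad(k\in\h,\ f\in\dd_T).
\end{equation}
Taking $k=zw$, with $w=(I-zT^*)^{-1}Df$, one obtains
\begin{equation}\label{eq:theta}
\|f\|^2-\|\Theta(z)f\|^2=(1-r^2)\|w\|^2.
\end{equation}

To a bounded operator $F:\h\to\dd_T$ we associate operators $T'\in\B$ and $G:\h\to\dd_{T^*}$ by
\begin{equation}\label{eq:FG}
T'^*=T^*+DF,\qquad G=D_*-TF.
\end{equation}
By Proposition~\ref{pr:crit} and Douglas's lemma, every contraction dominated by $T$ arises in this way. From \eqref{eq:julia} we get
\begin{equation}\label{eq:defect}
\|k\|^2-\|T'^*k\|^2=\|Gk\|^2-\|Fk\|^2\qquad(k\in\h).
\end{equation}

\begin{lemma}\label{le:graph}
Suppose that the operator $T'$ in \eqref{eq:FG} is a contraction. Then $T'\Prec T$ if and only if there is $c\ge1$ such that
\begin{equation}\label{eq:graph}
\|Gk\|^2-\|\Theta(z)Fk\|^2\le c^2\|Gk-\Theta(z)Fk\|^2\qquad(k\in\h,\ z\in\D).
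\end{equation}
\end{lemma}

\begin{proof}
Fix $h\in\h$ and put
\[
k=k(z)=(I-zT'^*)^{-1}(I-zT^*)h,\qquad w=(I-zT^*)^{-1}DFk.
\]
For each $z$ the map $h\mapsto k$ is a bijection of $\h$. From \eqref{eq:FG} we obtain successively
\[
k=h+zw,\qquad T'^*k=T^*h+w,\qquad Gk-\Theta(z)Fk=D_*h.
\]
Let $\psi(z)=\|Gk\|^2-\|\Theta(z)Fk\|^2$. Since $\psi(z)=\Re\langle Gk+\Theta(z)Fk,D_*h\rangle$, this function is harmonic. Condition \eqref{eq:graph} says that $\psi(z)\le c^2\|D_*h\|^2$ for all $h$ and $z$. By \eqref{eq:defect}, \eqref{eq:theta} and \eqref{eq:Q1},
\begin{align*}
\psi(z)&=\|D_{T'^*}k\|^2+(1-r^2)\|w\|^2,\\
|(I-zT^*)h|_{T',z}^2&=\|D_{T'^*}k\|^2+(1-r^2)\|T^*h+w\|^2.
\end{align*}
Therefore
\begin{equation}\label{eq:close}
\bigl|\psi(z)^{1/2}-|(I-zT^*)h|_{T',z}\bigr|\le(1-r^2)^{1/2}\|h\|.
\end{equation}
If \eqref{eq:graph} holds, it follows that $|(I-zT^*)h|_{T',z}\le(c+1)\|D_{rT^*}h\|$. By \eqref{eq:Q1} this means $T'\Prec T$. Conversely, if $|(I-zT^*)h|_{T',z}\le c\|D_{rT^*}h\|$, then \eqref{eq:close} and the maximum principle give $\psi\le c^2\|D_*h\|^2$.
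\end{proof}

\begin{theorem}\label{th:min}
The Harnack part of a contraction $T$ is minimal if and only if both of the following conditions hold:
\begin{itemize}
\item[(a)] $\inf_{z\in\D}\|\Theta(z)u-v\|=0$ for all unit vectors $u\in\dd_T$ and $v\in\dd_{T^*}$;
\item[(b)] $T$ dominates no unitary operator different from $T$.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:crit}, a unitary operator dominates only itself. Hence (b) is necessary.

Suppose that (a) fails, so that $\|\Theta(z)u-v\|\ge\delta>0$ on $\D$ for some unit vectors $u,v$. The function $\beta(z)=1-\langle\Theta(z)u,v\rangle$ then satisfies $\Re\beta\ge\delta^2/2$, and $\beta(0)=1+\langle Tu,v\rangle$. Define
\[
Fk=\beta(0)^{-1}\langle D_*k,v\rangle u,
\]
and let $T'$ and $G$ be given by \eqref{eq:FG}. Then $\langle Gk,v\rangle=\beta(0)^{-1}\langle D_*k,v\rangle$, so $Fk=\langle Gk,v\rangle u$. By \eqref{eq:defect}, $T'$ is a contraction. The vector $e=Gk-\Theta(z)Fk$ satisfies $\langle e,v\rangle=\beta(z)\langle Gk,v\rangle$. Hence
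\[
\|Fk\|\le2\delta^{-2}\|e\|,\qquad\|Gk\|\le(1+2\delta^{-2})\|e\|,
\]
and $T'\Prec T$ by Lemma~\ref{le:graph}. Now choose $k_n$ with $D_*k_n\to v+Tu$. Then $Fk_n\to u$ and $Gk_n\to v$, so $\|D_{T'^*}k_n\|\to0$ by \eqref{eq:defect}. On the other hand, $\|D_*k_n\|\to\|v-\Theta(0)u\|\ge\delta$. By Proposition~\ref{pr:crit}, $T'^*$ does not dominate $T^*$. So the part of $T$ is not minimal.

Conversely, assume (a) and (b), and let $T'\Prec T$. If $T'$ is unitary, then $T'=T$. Otherwise $D_{T'}$ or $D_{T'^*}$ is nonzero. Condition (a) says that $1$ is in the closure of the range of each function $\langle\Theta(z)u,v\rangle$, so it is invariant under passage to $T^*$. We may thus assume that $D_{T'^*}\ne0$. Write $T'$ as in \eqref{eq:FG} and let $c$ be as in \eqref{eq:graph}. We claim that
\begin{equation}\label{eq:gap}
\|Fk\|\le\kappa\|Gk\|\quad(k\in\h),\qquad\text{where }\kappa=\frac{c^2-1}{c^2+1}<1.
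\end{equation}
The vectors $k$ with $D_{T'^*}k\ne0$ are dense, so it is enough to consider these. For such a $k$ put $f=Fk$ and $g=Gk$. Then $\|g\|>\|f\|$, and we may suppose $f\neq 0$. By (a) there are $z_n\in\D$ with $\Theta(z_n)f\to\|f\|\,g/\|g\|$. In the limit, \eqref{eq:graph} becomes
\[
\|g\|^2-\|f\|^2\le c^2(\|g\|-\|f\|)^2.
\]
Dividing by $\|g\|-\|f\|$ gives \eqref{eq:gap}.

From \eqref{eq:gap} and \eqref{eq:defect} we get
\begin{equation}\label{eq:F}
\|Fk\|\le\|Gk\|\le(1-\kappa^2)^{-1/2}\|D_{T'^*}k\|.
\end{equation}
Also $\|D_*k\|\le\|Gk\|+\|Fk\|$, and $\|(T'^*-T^*)k\|_{T^*}=\|DFk\|_T\le2\|Fk\|$ by Lemma~\ref{le:X}(ii). Proposition~\ref{pr:crit} now yields $T^*\Prec T'^*$, that is, $T\Prec T'$.
\end{proof}

\begin{remark}\label{re:b}
For an isometry or a coisometry, (a) is vacuous. Condition (b) is automatic in two important cases. The first is when $T^n\to0$ or $T^{*n}\to0$ strongly, since these properties pass to dominated contractions \cite[Theorem 5.5]{BST}. The second is when $\sigma(T)\cap\T$ has Lebesgue measure zero. A dominated unitary then has this set as its spectrum \cite[Theorem 4.6]{BST}, so it is singular and equals $T$.
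\end{remark}

When $D_T$ has closed range, for instance when it has finite rank, (b) can be read off from $\Theta$. It then says that no operator Clark measure of $\Theta$ (see \cite{Cl} for the scalar case) has a bounded density.

\begin{proposition}\label{pr:clark}
Suppose that $T$ is not unitary and that $D_T$ has closed range. Then $T$ dominates a unitary if and only if there is a unitary $Y:\dd_{T^*}\to\dd_T$ such that $\Re\,(I-\Theta(z)Y)^{-1}$ is bounded on $\D$.
\end{proposition}

\begin{proof}
The hypothesis implies that $D$ is invertible on $\dd_T$, that $\R(D_*)=\dd_{T^*}$ and that $\|T|\dd_T\|<1$. By \eqref{eq:theta}, $\|\Theta(z)\|<1$ for each $z\in\D$.

Given a unitary $Y$, put $G=(I+TY)^{-1}D_*$ and $F=YG$. These satisfy the second relation in \eqref{eq:FG}, and the first one defines
\[
T'^*=T^*+DY(I+TY)^{-1}D_*,\qquad T'=T+D_*Y^*(I+T^*Y^*)^{-1}D.
\]
By \eqref{eq:defect} and the symmetry of these formulas, $T'$ is unitary. Since $G$ is onto $\dd_{T^*}$, condition \eqref{eq:graph} becomes $2\Re\,(I-\Theta(z)Y)^{-1}-I\le c^2I$.

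It remains to see that every unitary $T'\Prec T$ has this form. By \eqref{eq:defect}, $F=YG$ for a contraction $Y$ which is isometric on $\R(G)$. Then $D_*=(I+TY)G$, so $G=(I+TY)^{-1}D_*$ is onto and $Y$ is an isometry. As $T'$ is isometric, $\n(T'-T)\subset\n(D)$. Hence $\R(DYG)=\R(T'^*-T^*)$ is dense in $\dd_T$, and $Y$ is onto.
\end{proof}

Two contractions are \emph{Shmul'yan equivalent} \cite{Sh} if $T'-T$ belongs both to $D_{T^*}\B D_T$ and to $D_{T'^*}\B D_{T'}$. This implies Harnack equivalence \cite{KSS}. The converse was proved in \cite{BS} for the part of a partial isometry. It also holds for all the extremal parts.

\begin{corollary}\label{co:sh}
Every maximal or minimal Harnack part of contractions is a Shmul'yan part.
\end{corollary}

\begin{proof}
Let $T\ne T'$ lie in such a part. By symmetry it is enough to show that $T'-T\in D_*\B D$. If the part is maximal, so is that of $T^*$, and $D_*:\dd_{T^*}\to\X_{T^*}=\X_T$ is an isomorphism. The conclusion follows from $\|(T-T')h\|_T\le c\|D_{T'}h\|\le c^2\|Dh\|$. If the part is minimal, then $T'$ is not a coisometry, since a coisometry dominates only itself. So \eqref{eq:F} applies and gives $\|Fk\|\le c\|D_*k\|$ for some $c$. Thus $T'^*-T^*=DF\in D\,\B D_*$.
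\end{proof}

\section{Examples and counterexamples}

\begin{example}
For a normal contraction $T_0$, condition \eqref{eq:sect} means that $|p_E(\lambda)|\le c(1-|\lambda|^2)$ on $\sigma(T_0)$. Hence a normal contraction lies in a maximal part if and only if, apart from a singular unitary summand, its spectrum is contained in a convex polygon with vertices on $\T$. All selfadjoint contractions qualify. The diagonal operator with entries $(1-4^{-n})\exp(i2^{-n})$, $n\ge1$, does not, although its peripheral spectrum is a single point. By Corollary~\ref{co:zorn}, the unilateral and the bilateral shifts are not even dominated by an element of a maximal part.
\end{example}

\begin{example}
Let $\dim\h<\infty$ and write $T=U\oplus T_0$, with $U$ unitary and $\sigma(T_0)\subset\D$. Then $\X_T$ is the whole space on which $T_0$ acts. So the part of $T$ is maximal if and only if $\|T_0\|<1$.

The part of $T$ is minimal if and only if $d=\operatorname{rank}(I-T^*T)$ is at most $1$. Indeed, (b) holds by Remark~\ref{re:b}. The function $\Theta$ is rational and inner, and $\|\Theta(z)u\|<1$ for $z\in\D$ and unit vectors $u$. Thus (a) requires the smooth curve $\Theta(\T)u$ to fill the unit sphere of $\C^d$. This is impossible for $d\ge2$. It is true for $d=1$, when $\Theta$ is a nonconstant finite Blaschke product. In particular, (b) does not imply (a).
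\end{example}

\begin{example}
Every analytic function $\theta:\D\to\D$ coincides with the characteristic function of a contraction $T$ whose two defect spaces are one-dimensional \cite[Theorem VI.3.1]{SFb}. By Theorem~\ref{th:min} and Proposition~\ref{pr:clark}, the part of $T$ is minimal if and only if $\Re\,(1-\alpha\theta)^{-1}$ is unbounded for every $\alpha\in\T$. (This condition already implies (a).) It holds whenever $\theta$ is inner, since the Clark measures are then singular and nonzero. So every compressed shift lies in a minimal part.

On the other hand, let $\varphi$ map $\D$ conformally onto the strip $0<\Re w<2$, and take $\theta=(\varphi-1)/(\varphi+1)$. The closure of $\theta(\D)$ contains $\T$, so (a) holds. But $(1-\theta)^{-1}=(\varphi+1)/2$ has bounded real part, so $T$ dominates a unitary. Condition (b) therefore cannot be omitted from Theorem~\ref{th:min}.
\end{example}

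\begin{thebibliography}{99}

\bibitem{AST} T. Ando, I. Suciu and D. Timotin, \emph{Characterization of some Harnack parts of contractions}, J. Operator Theory \textbf{2} (1979), 233--245.

\bibitem{AZ} Yu. Arlinskii and V. Zagrebnov, \emph{Numerical range and quasi-sectorial contractions}, arXiv:0810.3072.

\bibitem{BS} C. Badea and L. Suciu, \emph{Harnack and Shmul'yan pre-order relations for Hilbert space contractions}, arXiv:1512.01990.

\bibitem{BST} C. Badea, L. Suciu and D. Timotin, \emph{Classes of contractions and Harnack domination}, Rev. Mat. Iberoam. \textbf{33} (2017), 469--488. Statements are numbered as in arXiv:1505.01972.

\bibitem{Be} M. Benharrat, \emph{Harnack parts for 5-by-5 truncated shift with numerical radius one}, arXiv:2604.03670.

\bibitem{BLM} O. Bouabdillah and C. Le Merdy, \emph{Polygonal functional calculus for operators with finite peripheral spectrum}, arXiv:2203.05373.

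\bibitem{CB} G. Cassier and M. Benharrat, \emph{Harnack parts for some truncated shifts}, arXiv:1912.03913.

\bibitem{CBB} G. Cassier, M. Benharrat and S. Belmouhoub, \emph{Harnack parts of $\rho$-contractions}, J. Operator Theory \textbf{80} (2018), 453--480.

\bibitem{CS} G. Cassier and N. Suciu, \emph{Mapping theorems and Harnack ordering for $\rho$-contractions}, Indiana Univ. Math. J. \textbf{55} (2006), 483--523.

\bibitem{Cl} D. N. Clark, \emph{One dimensional perturbations of restricted shifts}, J. Analyse Math. \textbf{25} (1972), 169--191.

\bibitem{Do} R. G. Douglas, \emph{On majorization, factorization, and range inclusion of operators on Hilbert space}, Proc. Amer. Math. Soc. \textbf{17} (1966), 413--415.

\bibitem{F} C. Foia\c s, \emph{On Harnack parts of contractions}, Rev. Roumaine Math. Pures Appl. \textbf{19} (1974), 315--318.

\bibitem{KSS} V. A. Khatskevich, Yu. L. Shmul'yan and V. S. Shul'man, \emph{Preorders and equivalences in the operator ball}, Siberian Math. J. \textbf{32} (1991), 496--506.

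\bibitem{Sh} Yu. L. Shmul'yan, \emph{Generalized fractional-linear transformations of operator spheres}, Siberian Math. J. \textbf{21} (1980), 728--740.

\bibitem{S1} I. Suciu, \emph{Harnack inequalities for a functional calculus}, in: Hilbert space operators and operator algebras (Tihany, 1970), North-Holland, Amsterdam, 1972, 499--511.

\bibitem{S2} I. Suciu, \emph{Analytic relations between functional models for contractions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 359--365.

\bibitem{SFb} B. Sz.-Nagy, C. Foia\c s, H. Bercovici and L. K\'erchy, \emph{Harmonic analysis of operators on Hilbert space}, 2nd ed., Springer, New York, 2010.

\end{thebibliography}

\end{document}
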